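\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Binary Embedding: A Short Proof of the Fundamental Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary embedding replaces each point of $\SSS^{p-1}$ by an $m$-bit
code from which geodesic distances can be estimated. Yi, Caramanis and
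Price proved that an oblivious embedding with additive error $\delta$
on $N$ points and failure probability $\eps$ needs
$m=\Omega(\delta^{-2}\log(N/\eps))$ bits when $p$ is large enough.
Their proof rests on a communication lower bound of Jayram and
Woodruff. We give a self-contained proof of about one page, using a
union bound, the volume of the $\ell_1$ ball, and Jensen's inequality.
It yields $m=\Omega(\min\{p,\delta^{-2}\log(N/\eps)\})$ with explicit
constants, for every $N\ge2$ and every $\eps$ bounded away from $1$.
Unlike the known packing proofs, it assumes no relation between
$\delta$ and $N/\eps$.
\end{abstract}

\section{Introduction}

Short binary codes are a convenient substitute for high-dimensional
vectors, since they are cheap to store and to compare. For unit vectors
the standard code records the side on which a point falls for each of
$m$ random hyperplanes \citep{charikar}. With
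$m=O(\delta^{-2}\log(N/\eps))$ hyperplanes, all angles among $N$ points
are preserved to within $\delta$, except with probability $\eps$.

The main theorem of \citet[Theorem~3.1]{ycp} says that no method chosen
independently of the data does better, however it encodes points and
however it compares codes. This paper gives a simpler proof of that
theorem.

\medskip\noindent{\bf Recent Work.}
We know of two routes to the bound. The first, taken by \citet{ycp},
goes through the one-way communication complexity of Hamming distance.
It imports from \citet{jw} a lower bound for augmented indexing on large
domains and an encoding of that problem as a Hamming distance problem.
It then transfers the bound to the sphere and passes from two points to
$N$ points by taking independent instances. For constant failure
probability, \citet{jks} give a short proof of the communication bound,
but that case does not supply the factor $\log(N/\eps)$.

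The second route, which is the closest to ours, is the packing argument
of \citet[Section~5]{ak}. One takes an exponentially large separated
set and bounds from below the probability that a random test vector
tells two of its points apart. A union bound over all pairs then gives
a family of tests that tells all of them apart.
\citet[Section~4]{ds} adapt this argument to random oblivious embeddings
of the Euclidean ball, under the assumption
$N/\eps\gtrsim\delta^{-4}\log^2(N/\eps)$.
\citet[Theorem~1.9]{dms} obtain the bound for inner products when
$\delta\gtrsim\sqrt{\eps/N}$. These statements do not cover the whole
theorem. For example, they exclude $\delta\to0$ with $N$ and $\eps$
fixed.

\medskip\noindent{\bf Contributions of this paper.}
\begin{enumerate}
\item We prove the full theorem directly. We cut a vector into
$k\approx\delta^{-2}$ blocks of length $\ell\approx\log(N/\eps)$. Blocks
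this short can be tested against \emph{every} sign vector, and the
answers confine a block to a small $\ell_1$ ball. Locating the blocks so
precisely takes $\Omega(k\ell)$ bits. The proof needs no communication
or information theory, no separated set, no random test vectors, and no
estimate for spherical caps or binomial tails.
\item The same argument gives explicit constants and applies in every
dimension. It treats large and small $N/\eps$ alike.
\end{enumerate}

The ingredients have precedents. \citet{dn} showed that approximate
answers to all subset-sum queries determine a vector up to a small
$\ell_1$ error. \citet{ln} spread a unit vector over about $\delta^{-2}$
coordinates and probe one coordinate at a time, and \citet{buv} compose
reconstruction arguments with a block structure. Our last step is the
usual exponential-moment bound for a maximum, which stands in for a
volume form of Fano's inequality \citep{dw}. What we contribute is the
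combination, which we have not seen elsewhere. The other results of
\citet{ycp}, on data-dependent embeddings and on infinite sets, are
independent of this theorem and are not treated here.

\medskip\noindent{\bf Notation.}
We write $[k]=\{1,\dots,k\}$, and $\log$ is the logarithm to base $2$.
Lebesgue measure is denoted by $\vol$, and the indicator of an event by
$\mathbf 1\{\cdot\}$.

\section{Organization, Problem Setup and Preliminaries}

This section defines the problem and records two elementary facts.
Section~\ref{sec:results} states the results and
Section~\ref{sec:proofs} proves them. Appendix~\ref{app:coarse} is a
supplement on large constant $\delta$, which the main proof does not
use.

\subsection{Problem Setup}

Throughout, $N,p\ge2$. The normalized geodesic distance on $\SSS^{p-1}$
is $d(u,v)=\frac1\pi\arccos\ip uv$.

\begin{definition}
An \emph{oblivious $(N,\delta,\eps)$-embedding with $m$ bits} is a random
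pair of maps $f:\SSS^{p-1}\to\{0,1\}^m$ and
$g:\{0,1\}^m\times\{0,1\}^m\to\RR$ such that, for any fixed
$u_1,\dots,u_N\in\SSS^{p-1}$,
\begin{equation}\label{eq:def}
 \Pr\Big(\big|g(f(u_i),f(u_j))-d(u_i,u_j)\big|\le\delta
 \ \text{ for all } i,j\in[N]\Big)\ge1-\eps .
\end{equation}
\end{definition}

The only measurability we require is that each $f(u)$ and each
$g(b,b')$ be a random variable. Since points may be repeated,
\eqref{eq:def} also holds for lists of fewer than $N$ points.

\subsection{Two Facts about the $\ell_1$ Norm}

Let $S=\{s\in\{-1,1\}^\ell:s_1=1\}$, so that $|S|=2^{\ell-1}$. Choosing
$s$ to be plus or minus the sign pattern of $z\in\RR^\ell$ shows that
\begin{equation}\label{eq:dual}
 \|z\|_1=\max_{s\in S}|\ip zs| .
\end{equation}
The $\ell_1$ ball of radius $r$ in $\RR^\ell$ consists of $2^\ell$
simplices of volume $r^\ell/\ell!$. As $\ell!\ge(\ell/e)^\ell$,
\begin{equation}\label{eq:vol}
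 \vol\{z\in\RR^\ell:\|z\|_1\le r\}\le(2er/\ell)^\ell .
\end{equation}

\section{Main Results}\label{sec:results}

Fix an upper limit $\rho\in[\frac12,1)$ for the failure probability, and
put
\[
 c_\rho=\frac{2^{-2/(1-\rho)}}{2\pi e}.
\]
The reader may take $\rho=\frac12$, for which $c_\rho=1/(32\pi e)$.

\begin{theorem}\label{thm:main}
Let $0<\eps\le\rho$ and $0<\delta\le c_\rho$. Every oblivious
$(N,\delta,\eps)$-embedding of $\SSS^{p-1}$ with $m$ bits satisfies
\[
 m\ \ge\ \min\Big\{\frac{c_\rho^2}{8}\cdot\frac{\log(N/\eps)}{\delta^2},\
 \frac{p-1}{2}\Big\}.
\]
In particular, $m=\Omega(\delta^{-2}\log(N/\eps))$ whenever
$p=\Omega(\delta^{-2}\log(N/\eps))$.
\end{theorem}

The theorem follows from one inequality, in which $k$ is the number of
blocks and $\ell$ is their length.

\begin{proposition}\label{prop:blocks}
Let $0<\eps\le\rho$ and $T=\lfloor\rho/\eps\rfloor$. Let $k,\ell$ be
positive integers with
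\[
 k\ell\le p-1,\qquad 2^{\ell-1}\le T(N-1),\qquad
 \gamma:=2\pi e\,\delta\sqrt k<1 .
\]
Then every oblivious $(N,\delta,\eps)$-embedding with $m$ bits satisfies
\[
 m+k\ \ge\ (1-\rho)\,k\ell\,\log(1/\gamma).
\]
\end{proposition}

Both statements are proved in Section~\ref{sec:proofs}.

\begin{remark}[The range of parameters]
\citet{ycp} state the bound in $\Omega$-notation and leave the ranges of
$p$, $\eps$ and $\delta$ implicit. Each of the three has to be
restricted.
\begin{itemize}
\item Rounding to a net uses $O(p\log(1/\delta))$ bits for all $N$ and
never fails, so $p$ must be large. The condition
$p=\Omega(\delta^{-2}\log(N/\eps))$ is the one their proof uses, through
their Lemma~5.2.
\item The failure probability must stay away from $1$. For $N=2$, encode
by one random hyperplane. Answer $0$ if the two bits agree, and a
uniform number in $[0,1]$ otherwise. For $\delta\le\frac12$ this one-bit
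scheme succeeds with probability at least $\delta^2$.
\item At $\delta=\frac12$ the constant answer $\frac12$ needs no bits.
Theorem~\ref{thm:main}, like the original proof, takes $\delta$ below a
constant. Appendix~\ref{app:coarse} shows that this constant may be any
number less than $\frac12$.
\end{itemize}
\end{remark}

\begin{remark}[One-way communication]
The proof does not use the fact that the second point is encoded. It is
unchanged if $g(b,f(v))$ is replaced by an arbitrary random function of
$b$ and $v$. With $N=2$ it therefore also shows that estimating an angle
by one-way communication with shared randomness takes
$\Omega(\min\{p,\delta^{-2}\log(2/\eps)\})$ bits.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the Block Inequality (Proposition~\ref{prop:blocks})}

Let $Q=[-1,1]^\ell$, and view the first $k\ell$ coordinates of $\RR^p$
as $k$ blocks of length $\ell$. For $x=(x_1,\dots,x_k)\in Q^k$, let
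$u(x)$ be the unit vector obtained from $x/\sqrt{k\ell}$ by appending
one nonnegative coordinate and then zeros. For $i\in[k]$ and $s\in S$,
let $v_{i,s}$ be the unit vector that equals $s/\sqrt\ell$ on block $i$
and vanishes elsewhere. Then
\begin{equation}\label{eq:ip}
 \cos\big(\pi\,d(u(x),v_{i,s})\big)=\ip{u(x)}{v_{i,s}}
 =\frac{\ip{x_i}{s}}{\ell\sqrt k}.
\end{equation}
For a code $b\in\{0,1\}^m$, the values of block $i$ that are consistent
with $b$ form the set
\[
 E_i(b)=\Big\{y\in Q:\ \Big|\frac{\ip ys}{\ell\sqrt k}
 -\cos\big(\pi\,g(b,f(v_{i,s}))\big)\Big|\le\pi\delta
 \ \text{ for all } s\in S\Big\}.
\]
We bound from both sides the largest number of blocks consistent with a
single code,
\[
 Z(x)=\max_{b\in\{0,1\}^m}\ \sum_{i=1}^k\mathbf 1\{x_i\in E_i(b)\}.
\]

\medskip\noindent{\bf Step 1: the true code is consistent with many blocks.}
Fix $x$ and $i$. Split the $2^{\ell-1}$ vectors $v_{i,s}$ into at most
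$T$ groups of size at most $N-1$, and apply \eqref{eq:def} to each group
together with $u(x)$. By the union bound, with probability at least
$1-T\eps\ge1-\rho$, all the distances $d(u(x),v_{i,s})$, $s\in S$, are
estimated to within $\delta$. In that event $x_i\in E_i(f(u(x)))$, by
\eqref{eq:ip} and because the cosine is $1$-Lipschitz. Summing over $i$
gives
\begin{equation}\label{eq:lower}
 \EE_{f,g}\,Z(x)\ge(1-\rho)k\qquad\text{for every }x\in Q^k .
\end{equation}

\medskip\noindent{\bf Step 2: consistent sets are small.}
Fix $f$ and $g$. If $y,y'\in E_i(b)$, then by \eqref{eq:dual}
\[
 \|y-y'\|_1=\max_{s\in S}|\ip{y-y'}{s}|\le2\pi\delta\,\ell\sqrt k
 =\gamma\ell/e .
\]
So $E_i(b)$ lies in an $\ell_1$ ball of radius $\gamma\ell/e$, and
\eqref{eq:vol} gives $\vol E_i(b)\le(2\gamma)^\ell=\gamma^\ell\vol Q$.

\medskip\noindent{\bf Step 3: summing over codes.}
Keep $f$ and $g$ fixed, let $x$ be uniform on $Q^k$, and put
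$\lambda=\gamma^{-\ell}>1$. The blocks $x_i$ are independent, and
$\Pr(x_i\in E_i(b))\le1/\lambda$ by Step~2. We apply Jensen's inequality
and bound the maximum over $b$ by a sum:
\begin{equation}\label{eq:upper}
 \lambda^{\EE_xZ(x)}\le\EE_x\lambda^{Z(x)}
 \le\sum_{b}\prod_{i=1}^k\EE_x\,\lambda^{\mathbf 1\{x_i\in E_i(b)\}}
 \le2^m\Big(1+\frac{\lambda-1}{\lambda}\Big)^k\le2^{m+k}.
\end{equation}

The function $Z$ is jointly measurable, since it depends on $(f,g)$ only
through the finitely many numbers $g(b,f(v_{i,s}))$. Take logarithms in
\eqref{eq:upper}, average over $(f,g)$, and use Fubini's theorem with
\eqref{eq:lower}. The result is $(1-\rho)k\log\lambda\le m+k$, as
claimed. \qed

\subsection{Proof of the Data-Oblivious Lower Bound (Theorem~\ref{thm:main})}

Put
\[
 k_0=\lfloor c_\rho^2/\delta^2\rfloor,\qquad
 \ell_0=1+\lfloor\log(T(N-1))\rfloor .
\]
Since $\lfloor t\rfloor\ge t/2$ for $t\ge1$, we have
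$k_0\ge c_\rho^2/(2\delta^2)$ and $T\ge1/(4\eps)$. Hence
$2^{\ell_0}>T(N-1)\ge N/(8\eps)$, that is,
\begin{equation}\label{eq:ell}
 \log(N/\eps)<\ell_0+3\le4\ell_0 .
\end{equation}
If $k\le k_0$, then $\gamma\le2^{-2/(1-\rho)}$. So for all positive
integers $k\le k_0$ and $\ell\le\ell_0$ with $k\ell\le p-1$,
Proposition~\ref{prop:blocks} gives
\[
 m\ge2k\ell-k\ge k\ell .
\]
If $k_0\ell_0\le p-1$, this yields
$m\ge k_0\ell_0\ge c_\rho^2\log(N/\eps)/(8\delta^2)$. Otherwise take
$\ell=\min\{\ell_0,p-1\}$ and $k=\lfloor(p-1)/\ell\rfloor$. Then
$1\le k\le k_0$, and $m\ge k\ell\ge(p-1)/2$. \qed

\appendix
\section{Large Constant Distortion}\label{app:coarse}

When $\delta>c_\rho$ the factor $\delta^{-2}$ is bounded. The next
statement therefore extends Theorem~\ref{thm:main}, up to constants, to
all $\delta$ bounded away from $\frac12$.

\begin{proposition}
Let $0<\eps\le\rho$ and $0<\delta\le\delta_0<\frac12$. Every oblivious
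$(N,\delta,\eps)$-embedding with $m$ bits has
$m\ge c\min\{p,\log(N/\eps)\}$, where $c>0$ depends only on $\rho$ and
$\delta_0$.
\end{proposition}

\begin{proof}
We use the bounded differences inequality \citep{mcd}: if a function $h$
on the discrete cube of dimension $\ell$ changes by at most $1$ when one
coordinate is flipped, then under the uniform measure each of the events
$h\ge\EE h+t$ and $h\le\EE h-t$ has probability at most
$e^{-2t^2/\ell}$, for $t\ge0$.

First, $m\ge1$, because no single answer is within $\delta_0$ of both
$d(u,u)=0$ and $d(u,-u)=1$. Let $\ell=\min\{p,\ell_0-1\}$, with $\ell_0$
as above. By \eqref{eq:ell}, $\min\{p,\log(N/\eps)\}\le\ell+4$. Put
$\theta=\cos^2(\pi\delta_0)>0$. Since $m\ge1$, it suffices to prove for
$\ell\ge1$ that
\begin{equation}\label{eq:coarse}
 m+\log\frac1{1-\rho}\ \ge\ \frac{\theta^2\ell}{2}.
\end{equation}

Regard $C=\{\pm1/\sqrt\ell\}^\ell$ as a subset of $\SSS^{p-1}$. Call
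$u\in C$ \emph{good} if $|g(f(u),f(v))-d(u,v)|\le\delta_0$ for all
$v\in C$. As $|C|\le T(N-1)$, the union bound of Step~1 shows that each
$u$ is good with probability at least $1-\rho$. So for some outcome of
$(f,g)$ there is a set $A\subseteq C$ of good points that share one code
and have density at least $(1-\rho)2^{-m}$. For $u,u'\in A$,
\[
 d(u',u)\le g(f(u'),f(u))+\delta_0=g(f(u),f(u))+\delta_0\le2\delta_0 .
\]
Thus $u$ and $-u'$ differ in $\ell(1+\ip u{u'})/2\ge\theta\ell$
coordinates.

Let $h$ be the unnormalized Hamming distance to $A$. Then $h=0$ on $A$
and $h\ge\theta\ell$ on $-A$. On one of these two sets $h$ is at least
$\theta\ell/2$ away from its mean. The two sets have the same density,
so $(1-\rho)2^{-m}\le e^{-\theta^2\ell/2}$, which implies
\eqref{eq:coarse}.
\end{proof}

\end{document}
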